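\documentclass[pra,aps,twocolumn]{revtex4-2}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sech}{sech}
\allowdisplaybreaks
\begin{document}

\title{Coherence via quantum Fisher information is monotone
under all maximally incoherent operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quantum Fisher information summed over the projectors of a basis is a
natural candidate for a coherence measure, but its monotonicity under
incoherent operations has remained an open problem. In this paper, we prove
that it is strongly monotone under the larger class of maximally incoherent
operations, for projectors of any rank. For general measurements, we show that
the previously proposed formula is not a coherence measure and give a
corrected one that is. The method also yields a family of entropic coherence
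measures with a sharp range of validity, and decides which members of two
standard families of skew informations quantify coherence. We give an
application to multiphase estimation.
\end{abstract}

\maketitle

\section{Introduction}

The resource theory of coherence asks how much superposition a state contains.
In the framework of Baumgratz, Cramer and Plenio (BCP framework)
\cite{BCP,RMP}, the reference is an orthonormal basis
$\{|j\rangle\}_{j=1}^{d}$. The basis can be replaced by a projective
measurement, which gives block coherence \cite{Aberg}. Bischof, Kampermann and
Bru\ss\ (BKB framework) replaced it by an arbitrary positive operator-valued
measure (POVM), which gives POVM coherence \cite{BKB1,BKB2,XSF}. In each case a
measure must not increase under the free operations. The most demanding choice
is the class of maximally incoherent operations, which are only required to map
incoherent states to incoherent states \cite{Aberg,CG}.

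Coherence is what makes phase estimation possible, so one expects to quantify
it by the quantum Fisher information (QFI) $F(\rho,A)$ \cite{BC,QFIreview}. The
QFI of a single observable is not a coherence measure \cite{Kwon}. The QFI of a
dephasing parameter is monotone under strictly incoherent operations
\cite{Yadin}, and further measures arise by maximizing the QFI over incoherent
parametrizations \cite{YuYu,Xuan}. The simplest candidate, which needs no
optimization, is
\begin{equation}
\sum_{j=1}^{d}F(\rho,|j\rangle\langle j|). \label{sum}
\end{equation}
Its analogue for the Wigner-Yanase skew information is a coherence measure
\cite{YuSkew,LS1,LS2}. Li \emph{et al.} \cite{Li} asserted the same for
Eq.~(\ref{sum}) by identifying it with its convex roof. Xu \cite{Xu} disproved
this identification, proposed another proof, and claimed the extension
$\sum_jF(\rho,E_j)$ to POVMs $\{E_j\}_j$. That proof also has a gap (see
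Section III), and the later Comment \cite{Comment} states the validity of
Eq.~(\ref{sum}) as an open problem. The quantity continues to be used as a
coherence measure \cite{Chen}, but we know of no proof.

In this work, we solve this problem for the largest class of free operations
and for all measurements. The main step is an operator inequality obeyed by
every maximally incoherent channel (Lemma 3). The rest of the paper is arranged
in the following way. Section II fixes the frameworks. Section III proves the
main theorem. Sections IV and V apply the inequality to entropic measures and
to metric-adjusted skew informations. Section VI gives an application, and
Section VII summarizes. The Appendix shows that the convex roof of
Eq.~(\ref{sum}) does not have the monotonicity proved here.

\section{Block coherence, POVM coherence and their free operations}

All Hilbert spaces are finite dimensional. Let $P=\{P_k\}_{k=1}^{n}$ be a
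projective measurement on $H$. A state $\rho$ is block incoherent if
$P_j\rho P_k=0$ for all $j\neq k$, or equivalently if it commutes with every
$P_k$. Let $P'=\{P'_j\}_{j=1}^{n'}$ be a projective measurement on a possibly
different space $H'$.

An instrument is a finite family $\{\phi_l\}_l$ of completely positive maps
whose sum is trace preserving. We call it \emph{maximally block incoherent}
(MBI) if each $\phi_l$ maps block incoherent states of $(H,P)$ to multiples of
block incoherent states of $(H',P')$. An instrument with one element is an MBI
channel. For rank-1 projectors the MBI channels are the maximally incoherent
operations. The incoherent operations of the BCP framework come from the MBI
instruments in which each $\phi_l$ has a single Kraus operator.

For a POVM $E=\{E_j\}_{j=1}^{n}$ on $H$, a state $\rho$ is POVM incoherent
\cite{BKB1,BKB2} if
\begin{equation}
E_j\rho E_k=0\quad\text{for all } j\neq k.
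\end{equation}
A Naimark extension of $E$ consists of an isometry $J$ on $H$ and a projective
measurement $\overline P$ on its target space with
$J^\dagger\overline P_jJ=E_j$. An example is
$J=\sum_j\sqrt{E_j}\otimes|j\rangle$,
$\overline P_j=I\otimes|j\rangle\langle j|$. We call an instrument
$\{\phi_l\}_l$ from $(H,E)$ to $(H',E')$ \emph{free} if there are Naimark
extensions $(J,\overline P)$, $(J',\overline P')$ and an MBI instrument
$\{\overline\phi_l\}_l$ between them such that
\begin{equation}
\overline\phi_l(J\rho J^\dagger)=J'\phi_l(\rho)J'^\dagger
\quad\text{for all } l,\rho. \label{free}
\end{equation}
This class contains all MBI instruments and the POVM incoherent operations of
Refs.~\cite{BKB1,BKB2,Xu}. We consider the following conditions on a functional
$C(\rho,E)$.

(C1). Faithfulness: $C(\rho,E)\geq0$, with equality exactly for the POVM
incoherent states.

(C2). Monotonicity: $C(\phi(\rho),E')\leq C(\rho,E)$ for every free channel
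$\phi$.

(C3). Strong monotonicity: $\sum_lq_lC(\rho_l,E')\leq C(\rho,E)$ for every free
instrument, where $q_l=\tr\phi_l(\rho)$ and $q_l\rho_l=\phi_l(\rho)$.

(C4). Convexity: $C(\rho,E)$ is convex in $\rho$.

These conditions imply the axioms of the BCP and BKB frameworks. The usual
arguments with Naimark extensions \cite{BKB2} and classical flags
\cite{Tong,XSF} reduce them to the following checklist.

\emph{Lemma 1.} Conditions (C1)--(C4) hold if $C$ has these four properties.

(i) $C(\rho,E)=C(J\rho J^\dagger,\overline P)$ for every Naimark extension.

(ii) (C1) holds for projective measurements.

(iii) For all ensembles $\{q_l,\rho_l\}_l$ and all projective $P$,
\begin{equation*}
C\Big(\sum_lq_l\rho_l\otimes|l\rangle\langle l|,\{P_j\otimes I\}_j\Big)
=\sum_lq_lC(\rho_l,P).
\end{equation*}

(iv) $C(\phi(\rho),P')\leq C(\rho,P)$ for every MBI channel.

\emph{Proof.} The operators $\overline P_jJ$ and
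$E_j=(\overline P_jJ)^\dagger\overline P_jJ$ have the same kernel. Hence
$E_j\rho E_k=0$ if and only if $\overline P_jJ\rho J^\dagger\overline P_k=0$,
and (C1) follows from (i) and (ii). By (i) and Eq.~(\ref{free}), the other
conditions need only be checked for projective measurements and MBI
instruments. The channel
$\rho\mapsto\sum_l\phi_l(\rho)\otimes|l\rangle\langle l|$ is then MBI, so (iii)
and (iv) give (C3), which contains (C2). Tracing out the flag $l$ is also an
MBI channel, so (iii) and (iv) give (C4). \hfill$\square$

\section{Monotonicity of coherence via quantum Fisher information}

Let $\rho=\sum_s\lambda_s|\varphi_s\rangle\langle\varphi_s|$ be an
eigendecomposition. For a Hermitian operator $A$, write
$A_{st}=\langle\varphi_s|A|\varphi_t\rangle$. The QFI is \cite{BC}
\begin{equation}
F(\rho,A)=2\sum_{\lambda_s+\lambda_t>0}
\frac{(\lambda_s-\lambda_t)^2}{\lambda_s+\lambda_t}|A_{st}|^2. \label{QFI}
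\end{equation}
For a symmetric function $m$ on $(0,\infty)^2$, homogeneous of degree one, and
for any $\rho\geq0$, put
\begin{equation}
Q_m(\rho,A)=\sum_{\lambda_s,\lambda_t>0}m(\lambda_s,\lambda_t)|A_{st}|^2.
\end{equation}
Let $h(a,b)=2ab/(a+b)$ be the harmonic mean. The following facts are immediate
from the definitions.

(F1). $F(\rho,A)=4\tr(\rho A^2)-4Q_h(\rho,A)$.

(F2). $Q_m(J\rho J^\dagger,A)=Q_m(\rho,J^\dagger AJ)$ for any isometry $J$.

(F3). $Q_m(\sum_lq_l\rho_l\otimes|l\rangle\langle l|,A\otimes I)
=\sum_lq_lQ_m(\rho_l,A)$.

Our main result is the following.

\emph{Theorem 1.} The functional
\begin{equation}
C_{\mathrm F}(\rho,E)=\sum_{j=1}^{n}
\Big\{F(\rho,E_j)+4\tr[\rho(E_j-E_j^2)]\Big\} \label{CF}
\end{equation}
satisfies (C1)--(C4).

\emph{Proof.} We check the properties in Lemma 1. By (F1),
\begin{equation}
C_{\mathrm F}(\rho,E)=4-4\sum_jQ_h(\rho,E_j), \label{CFQ}
\end{equation}
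so (F2) gives (i) and (F3) gives (iii). For a projective measurement,
$C_{\mathrm F}(\rho,P)=\sum_jF(\rho,P_j)\geq0$. By Eq.~(\ref{QFI}),
$F(\rho,A)=0$ if and only if $(\lambda_s-\lambda_t)A_{st}=0$ for all $s,t$,
that is, $[\rho,A]=0$. This gives (ii).

Property (iv) needs two lemmas. The first is a form of the known expression of
the QFI as a minimum over purifications \cite{FI,Escher}; its optimizer also
appears in Ref.~\cite{YuRoof}. We include the proof because we need the
optimizer to be positive.

\emph{Lemma 2.} Let $\rho\geq0$ and $A\geq0$ act on $H$, and let
$|\Psi\rangle\in H\otimes R$ satisfy $\tr_R|\Psi\rangle\langle\Psi|=\rho$. Then
\begin{equation}
Q_h(\rho,A)=\max_{Y\geq0}
\langle\Psi|\,2A\otimes\sqrt Y-I\otimes Y\,|\Psi\rangle, \label{var}
\end{equation}
where $Y$ acts on $R$.

\emph{Proof of Lemma 2.} Write
$|\Psi\rangle=\sum_{\lambda_s>0}\sqrt{\lambda_s}|\varphi_s\rangle|r_s\rangle$.
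Complete $\{|r_s\rangle\}_s$ to an orthonormal basis of $R$, and set
$\lambda_s=0$ and $A_{st}=A_{ts}=0$ for each added index $s$. For Hermitian $X$
with $X_{st}=\langle r_s|X|r_t\rangle$,
\begin{align*}
&\langle\Psi|\,2A\otimes X-I\otimes X^2\,|\Psi\rangle\\
&\quad=\sum_{s,t}\Big[2\sqrt{\lambda_s\lambda_t}\,\mathrm{Re}(A_{st}X_{st})
-\frac{\lambda_s+\lambda_t}{2}|X_{st}|^2\Big].
\end{align*}
Maximizing each term separately gives the value $Q_h(\rho,A)$. It is attained
by taking $X_{st}=0$ if $\lambda_s\lambda_t=0$, and otherwise
\begin{equation*}
X_{st}=\frac{2\sqrt{\lambda_s\lambda_t}}{\lambda_s+\lambda_t}A_{st}^{*}
=2\!\int_0^\infty\!\sqrt{\lambda_s}e^{-u\lambda_s}A_{st}^{*}
\sqrt{\lambda_t}e^{-u\lambda_t}du.
\end{equation*}
Since $A\geq0$, the integrand is a positive semidefinite matrix. Hence this $X$
is positive and equals $\sqrt Y$ with $Y=X^2$. \hfill$\square$

The second lemma transports trial operators from the input of a channel to its
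output. Recall that $g$ is operator monotone if $X\geq Y$ implies
$g(X)\geq g(Y)$. The square root has this property \cite{Bhatia}.

\emph{Lemma 3.} Let $\phi(\rho)=\tr_G(V\rho V^\dagger)$ be an MBI channel from
$(H,P)$ to $(H',P')$, where $V:H\to H'\otimes G$ is an isometry. For any
operators $Y_1,\dots,Y_n\geq0$ on a space $R$, there are operators
$Y'_1,\dots,Y'_{n'}\geq0$ on $G\otimes R$ such that
\begin{align}
\sum_jY'_j&\leq I_G\otimes\sum_kY_k, \label{cost}\\
V^\dagger\Big[\sum_jP'_j\otimes g(Y'_j)\Big]V&\geq\sum_kP_k\otimes g(Y_k)
\label{gain}
\end{align}
for every operator monotone $g$ on $[0,\infty)$. Here and below, $V$ also
denotes $V\otimes I_R$.

\emph{Proof of Lemma 3.} For $u\in H'$ and $v\in H$ define the vector
$|e_{uv}\rangle=(\langle u|\otimes I_G)V|v\rangle\in G$. Then
\begin{equation}
\langle e_{u'v'}|e_{uv}\rangle
=\langle u|\phi(|v\rangle\langle v'|)|u'\rangle. \label{gram}
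\end{equation}
Let $M_{jk}$ be the projector onto the span of the $|e_{uv}\rangle$ with
$u\in P'_jH'$ and $v\in P_kH$.

If $v,v'\in P_kH$, then $|v\rangle\langle v'|$ is a linear combination of
states supported in $P_kH$. These states are block incoherent, so
$\phi(|v\rangle\langle v'|)$ is block diagonal. By Eq.~(\ref{gram}),
$M_{jk}M_{j'k}=0$ for $j\neq j'$. Therefore
\begin{equation}
\sum_jM_{jk}\leq I_G\quad\text{for every } k. \label{sub}
\end{equation}
Next consider the projector $\Pi_k=\sum_jP'_j\otimes M_{jk}$. For $v\in P_kH$
we have $V|v\rangle=\sum_u|u\rangle|e_{uv}\rangle$, where $u$ runs over an
orthonormal basis adapted to $P'$. Each term is fixed by $\Pi_k$. Thus the
range of $\Pi_k$ contains the range of the projector $VP_kV^\dagger$, that is,
\begin{equation}
\Pi_k\geq VP_kV^\dagger. \label{dom}
\end{equation}

Now define
\begin{equation}
Y'_j=\sum_kM_{jk}\otimes Y_k.
\end{equation}
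Equation (\ref{cost}) follows from Eq.~(\ref{sub}). With
$Z=\sum_kP_k\otimes Y_k$, Eq.~(\ref{dom}) gives
\begin{equation}
\sum_jP'_j\otimes Y'_j=\sum_k\Pi_k\otimes Y_k\geq VZV^\dagger.
\end{equation}
Apply $g$ to both sides and multiply by $V^\dagger$ on the left and $V$ on the
right. Since $P'$ is projective, the left side becomes the left side of
Eq.~(\ref{gain}). The right side becomes
$V^\dagger g(VZV^\dagger)V=g(Z)=\sum_kP_k\otimes g(Y_k)$. \hfill$\square$

We return to (iv). Let $|\Psi\rangle\in H\otimes R$ purify $\rho$, and let
$Y_k$ attain the maximum in Eq.~(\ref{var}) for $A=P_k$. The vector
$|\Psi'\rangle=V|\Psi\rangle$ purifies $\phi(\rho)$, with purifying space
$G\otimes R$. We use the operators $Y'_j$ of Lemma 3 as trial operators in
Lemma 2, and take $g(y)=\sqrt y$:
\begin{align}
\sum_jQ_h(\phi(\rho),P'_j)
&\geq\sum_j\langle\Psi'|2P'_j\otimes\sqrt{Y'_j}-I\otimes Y'_j|\Psi'\rangle
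\notag\\
&\geq\sum_k\langle\Psi|2P_k\otimes\sqrt{Y_k}-I\otimes Y_k|\Psi\rangle\notag\\
&=\sum_kQ_h(\rho,P_k). \label{chain}
\end{align}
By Eq.~(\ref{CFQ}) this is (iv), and Theorem 1 is proved. \hfill$\square$

For projective measurements the second term in Eq.~(\ref{CF}) vanishes, and we
obtain the answer to the problem stated in Ref.~\cite{Comment}.

\emph{Corollary 1.} The quantity $\sum_jF(\rho,P_j)$ is a block coherence
measure, and $\sum_jF(\rho,|j\rangle\langle j|)$ is a coherence measure in the
BCP framework. Both are monotone under all MBI channels and strongly monotone
under all MBI instruments.

We now compare with Theorem 1 of Ref.~\cite{Xu}, which asserts that
$\sum_jF(\rho,E_j)$ is a POVM coherence measure. This fails for every
nonprojective POVM. The sum vanishes at $\rho=I/d$, whereas $I/d$ is POVM
incoherent only if $E_jE_k=0$ for all $j\neq k$, which forces $E_j^2=E_j$. The
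Naimark calculation in Ref.~\cite{Xu} leaves out the eigenvectors of
$J\rho J^\dagger$ orthogonal to the range of $J$, and these contribute the
second term in Eq.~(\ref{CF}).

In the projective case, Ref.~\cite{Xu} deduces monotonicity from the statement
that channels leave $F(\rho,A)$ unchanged. This statement is false even as an
inequality. A permutation taking $(|2\rangle+|3\rangle)/\sqrt2$ to
$(|1\rangle+|2\rangle)/\sqrt2$ raises $F(\cdot,|1\rangle\langle1|)$ from $0$ to
$1$. Only the sum over outcomes is monotone, which is why Lemma 3 treats all
outcomes together.

\section{POVM coherence via outcome-wise convex roofs}

The QFI is four times the convex roof of the variance \cite{TP,YuRoof}. Hence
$C_{\mathrm F}$ is a sum of convex roofs, one for each outcome. This suggests a
generalization. For $\alpha>0$ let
\begin{equation}
\eta_\alpha(p)=\frac{p-p^\alpha}{\alpha-1},\qquad\eta_1(p)=-p\ln p.
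\end{equation}
These functions are continuous and concave on $[0,\infty)$, vanish at $0$ and
$1$, and are positive in between. For $0\leq A\leq I$ define
\begin{equation}
T_\alpha(\rho,A)=\min_{\{q_x,\psi_x\}}\sum_xq_x\,
\eta_\alpha(\langle\psi_x|A|\psi_x\rangle),
\end{equation}
where the minimum is over the pure-state ensembles of $\rho$. It is attained,
by continuity and Carath\'eodory's theorem.

\emph{Theorem 2.} The functional
\begin{equation}
C_\alpha(\rho,E)=\sum_{j=1}^{n}T_\alpha(\rho,E_j)
\end{equation}
satisfies (C1)--(C4) if and only if $\alpha\geq1/2$. Moreover,
$C_{\mathrm F}=4C_2$.

\emph{Proof.} We again use Lemma 1. The ensembles of $J\rho J^\dagger$ are the
images under $J$ of the ensembles of $\rho$, which gives (i). Next,
$T_\alpha(\rho,P_j)=0$ if and only if $\rho$ is a mixture of eigenvectors of
$P_j$, that is, $[\rho,P_j]=0$. This gives (ii).

In (iii), the inequality ``$\leq$'' follows by combining optimal ensembles of
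the $\rho_l$. Conversely, let $\{w_x,\psi_x\}_x$ be an ensemble of the flagged
state, and write
$|\psi_x\rangle=\sum_l\sqrt{r_{xl}}|\psi_{xl}\rangle|l\rangle$ with unit
vectors $\psi_{xl}$. Then $\{w_xr_{xl}/q_l,\psi_{xl}\}_x$ is an ensemble of
$\rho_l$, and concavity gives
\begin{equation*}
\eta_\alpha(\langle\psi_x|P_j\otimes I|\psi_x\rangle)\geq
\sum_lr_{xl}\,\eta_\alpha(\langle\psi_{xl}|P_j|\psi_{xl}\rangle).
\end{equation*}
Averaging over $x$ proves ``$\geq$''. For (iv) we distinguish two situations.

(1). Situation 1: $\alpha\geq1/2$. The tangent to $\eta_\alpha$ at the point
$y^{1/\alpha}$ is the line $p\mapsto y-p\,g_\alpha(y)$, where
\begin{equation}
g_\alpha(y)=\frac{\alpha y^{1-1/\alpha}-1}{\alpha-1},\qquad g_1(y)=1+\ln y.
\end{equation}
Therefore
\begin{equation}
\eta_\alpha(p)=\inf_{y>0}[\,y-p\,g_\alpha(y)\,]. \label{tangent}
\end{equation}
Since $1-1/\alpha\in[-1,1)$, the function $g_\alpha$ is operator monotone and
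operator concave on $(0,\infty)$ \cite{Bhatia}. We claim that for every
purification $|\Psi\rangle\in H\otimes R$ of $\rho$,
\begin{equation}
T_\alpha(\rho,A)=\inf_{Y>0}
\langle\Psi|I\otimes Y-A\otimes g_\alpha(Y)|\Psi\rangle. \label{varT}
\end{equation}
This is a form of the variational formula for measured R\'enyi divergences
\cite{BFT}, and it has the following short proof.

Given $Y=\sum_xy_x|x\rangle\langle x|$, measuring $R$ in the eigenbasis of $Y$
produces an ensemble $\{q_x,\psi_x\}_x$ of $\rho$. The expectation in
Eq.~(\ref{varT}) equals
\begin{equation}
\sum_xq_x[\,y_x-\langle\psi_x|A|\psi_x\rangle g_\alpha(y_x)\,], \label{avg}
\end{equation}
which is at least $T_\alpha(\rho,A)$ by Eq.~(\ref{tangent}). Conversely, every
ensemble of $\rho$ is produced by a POVM $\{N_x\}_x$ on $R$ \cite{HJW}. For
numbers $y_x>0$ take $Y=\sum_xy_xN_x$. The operator Jensen inequality \cite{HP}
gives $g_\alpha(Y)\geq\sum_xg_\alpha(y_x)N_x$, so the expectation is at most
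(\ref{avg}). Taking the infimum over the $y_x$ and the ensemble proves
Eq.~(\ref{varT}).

Now fix $Y_k>0$ and $\epsilon>0$, and apply Lemma 3 with
$g(y)=g_\alpha(y+\epsilon)$. Using $Y'_j+\epsilon I$ as trial operators for the
purification $V|\Psi\rangle$ of $\phi(\rho)$, we find
\begin{align*}
&C_\alpha(\phi(\rho),P')\\
&\quad\leq n'\epsilon+\sum_k\langle\Psi|I\otimes Y_k
-P_k\otimes g_\alpha(Y_k+\epsilon I)|\Psi\rangle.
\end{align*}
Letting $\epsilon\to0$ and taking the infimum over the $Y_k$ gives (iv). Since
$g_2(y)=2\sqrt y-1$, Eqs.~(\ref{var}) and (\ref{varT}) also give
$T_2(\rho,A)=\tr(\rho A)-Q_h(\rho,A)$, whence $C_{\mathrm F}=4C_2$.

(2). Situation 2: $\alpha<1/2$. We use a conversion of the type found by
Chitambar and Gour \cite{CG}. Let
$|\psi\rangle=\sum_{j=0}^{N}\sqrt{p_j}|j\rangle$ with $p_0=1-1/(9N)$ and
$p_j=1/(9N^2)$ for $j\geq1$. Then $S=\sum_j\sqrt{p_j}\leq4/3$. The incoherent
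state $\sigma=S^{-1}\sum_j\sqrt{p_j}|j\rangle\langle j|$ satisfies
$\langle\psi|\sigma^{-1}|\psi\rangle=S^2<2$. Hence
$\rho_+=|\psi\rangle\langle\psi|$ and $\rho_-=2\sigma-\rho_+$ are both states.
With $|\pm\rangle=(|0\rangle\pm|1\rangle)/\sqrt2$, the channel
\begin{equation}
\phi(X)=\langle+|X|+\rangle\rho_++\langle-|X|-\rangle\rho_- \label{mp}
\end{equation}
maps both qubit basis states to $\sigma$, so it is MBI. It maps $|+\rangle$ to
$|\psi\rangle$, and
\begin{equation*}
C_\alpha(\psi)=\frac{\sum_jp_j^\alpha-1}{1-\alpha}
\geq\frac{9^{-\alpha}N^{1-2\alpha}-1}{1-\alpha}
\end{equation*}
is unbounded in $N$. Thus (C2) fails. \hfill$\square$

On pure states $C_\alpha$ is the Tsallis entropy of the outcome distribution.
For rank-1 projectors, $C_1$ differs from the coherence of formation only in
that each outcome has its own optimal ensemble. This change matters, since the
coherence of formation can increase under maximally incoherent operations
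\cite{Hu}. Expressing coherence through a purifying system follows earlier work
such as Ref.~\cite{LZY}. Operator monotonicity in variational formulas of this
kind was used by Fang, Fawzi and Fawzi \cite{FFF} to prove an Uhlmann theorem
for measured divergences.

\section{POVM coherence via metric-adjusted skew information}

Let $f$ be operator monotone on $[0,\infty)$ with $f(1)=1$, $f(x)=xf(1/x)$ and
$f(0)>0$. The metric-adjusted skew information \cite{Hansen} can be written as
\cite{GII}
\begin{align}
\mathcal I_f(\rho,A)&=\tr(\rho A^2)-Q_{m_f}(\rho,A),\\
m_f(a,b)&=\frac{a+b}{2}-\frac{f(0)(a-b)^2}{2bf(a/b)}. \label{mf}
\end{align}
The choice $m_f=h$ gives $F/4$, and $m_f=\sqrt{ab}$ gives the Wigner-Yanase
skew information. We consider
\begin{equation}
C^{f}(\rho,E)=1-\sum_jQ_{m_f}(\rho,E_j).
\end{equation}
For projective measurements this is $\sum_j\mathcal I_f(\rho,P_j)$, which is
used as a quantifier of coherence for general $f$ \cite{LS1,Ma}. We show that
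its validity depends on $f$.

Write $m_f(a,b)=\sqrt{ab}\,\kappa_f(\ln(a/b))$. For a finite positive measure
$\nu$ on $\mathbb R$ put
\begin{equation}
\kappa_\nu(u)=\iint\sech\Big(\frac{u+x-y}{2}\Big)d\nu(x)d\nu(y).
\end{equation}
Let $\mathcal K$ be the smallest convex cone of functions that contains all
$\kappa_\nu$ and is closed under pointwise limits.

\emph{Theorem 3.} (a) If $\kappa_f\in\mathcal K$, then $C^f$ satisfies
(C1)--(C4).

(b) Suppose that $C^f$ is monotone under the incoherent operations of the BCP
framework in every dimension. Then the matrix $[m_f(a_x,a_y)]_{x,y}$ is
positive semidefinite for all $a_1,\dots,a_N>0$. In particular
$m_f(a,b)\leq\sqrt{ab}$, that is, $\kappa_f\leq1$.

\emph{Proof.} (a) Properties (i)--(iii) of Lemma 1 follow as in Theorem 1,
because the term subtracted in Eq.~(\ref{mf}) is positive exactly when
$a\neq b$. Property (iv) is the inequality
\begin{equation}
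\sum_jQ_m(\phi(\rho),P'_j)\geq\sum_kQ_m(\rho,P_k) \label{Qm}
\end{equation}
for $m=m_f$. It is preserved under positive combinations and pointwise limits
of $m$. Every $\nu$ is a weak limit of finitely supported measures, and $\sech$
is bounded and continuous. So it suffices to treat
$m(a,b)=\sqrt{ab}\,\kappa_\nu(\ln(a/b))$ with $\nu=\sum_x\nu_x\delta_x$
finitely supported.

On an auxiliary space with orthonormal basis $\{|x\rangle\}_x$, define
\begin{equation*}
\tau=\sum_xe^{x}|x\rangle\langle x|,\qquad
|\chi\rangle=\sum_x\sqrt{\nu_x}\,e^{-x/4}|x\rangle,
\end{equation*}
and $B=|\chi\rangle\langle\chi|$. Since
$h(a,b)=\sqrt{ab}\,\sech[\frac12\ln(a/b)]$,
\begin{equation}
Q_h(\tau\otimes\rho,B\otimes A)=Q_m(\rho,A).
\end{equation}
Inequality (\ref{gain}) remains true when both sides are tensored with
$B\geq0$. Hence the chain (\ref{chain}) holds with $\rho$, $\phi(\rho)$, $P_k$,
$P'_j$ replaced by $\tau\otimes\rho$, $\tau\otimes\phi(\rho)$, $B\otimes P_k$,
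$B\otimes P'_j$. This is Eq.~(\ref{Qm}).

(b) By density and scaling, it suffices to prove
$\sum_{x,y}\xi_x\xi_ym_f(a_x,a_y)\geq0$ for integers $\xi_x$, not all zero. By
homogeneity we may assume $\sum_x|\xi_x|a_x=1$. Put
$\xi^\pm_x=\max(\pm\xi_x,0)$ and $d=\sum_x|\xi_x|$. Let $\tau_\pm\geq0$ be
operators on $\mathbb C^d$, diagonal in the Fourier basis, whose nonzero
eigenvalues are the $a_x$ repeated $\xi_x^\pm$ times. The incoherent Kraus
operators $I\otimes|0\rangle\langle+|$ and $I\otimes|1\rangle\langle-|$ map
$\rho$ to $\rho'$, where
\begin{align*}
\rho&=\tau_+\otimes|+\rangle\langle+|+\tau_-\otimes|-\rangle\langle-|,\\
\rho'&=\tau_+\otimes|0\rangle\langle0|+\tau_-\otimes|1\rangle\langle1|.
\end{align*}
The squared overlaps of the eigenvectors with the product basis are $1/(2d)$
for $\rho$, and $1/d$ or $0$ for $\rho'$. With $m_{xy}=m_f(a_x,a_y)$ this gives
\begin{align*}
1-C^f(\rho)&=\frac1{2d}\sum_{x,y}|\xi_x||\xi_y|m_{xy},\\
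1-C^f(\rho')&=\frac1d\sum_{x,y}(\xi_x^+\xi_y^++\xi_x^-\xi_y^-)m_{xy}.
\end{align*}
Subtracting, we obtain
\begin{equation}
0\leq C^f(\rho)-C^f(\rho')=\frac1{2d}\sum_{x,y}\xi_x\xi_ym_{xy}.
\end{equation}
The last assertion follows from $N=2$ and $m_f(a,a)=a$. \hfill$\square$

Theorem 3 settles two standard families completely. The first is the
Wigner-Yanase-Dyson family
$\tr(\rho A^2)-\tr(\rho^\beta A\rho^{1-\beta}A)$, $0<\beta<1$. The second comes
from the Heron means $f(x)=(1+x+2c\sqrt x)/(2+2c)$, $c\geq0$. It contains $F/4$
at $c=0$ and the Wigner-Yanase skew information at $c=1$.

\emph{Corollary 2.} For the Wigner-Yanase-Dyson family, $C^f$ satisfies
(C1)--(C4) if and only if $\beta=1/2$. For the Heron family, it does so if and
only if $0\leq c\leq1$. In all the excluded cases, $C^f$ already increases
under some incoherent operation of the BCP framework.

\emph{Proof.} For the two families, respectively,
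\begin{align*}
\kappa_f(u)&=\cosh[(\beta-\tfrac12)u],\\
\kappa_f(u)&=c+\frac{1-c^2}{\cosh(u/2)+c}.
\end{align*}
If $\beta\neq1/2$ or $c>1$, then $\kappa_f(u)>1$ for $u\neq0$, and Theorem 3(b)
rules out monotonicity. By Theorem 3(a), it remains to show that $\mathcal K$
contains the constant $1$ and the functions $1/[\cosh(u/2)+c]$ with
$0\leq c<1$.

Let $\nu$ be $(2\pi L)^{-1/2}$ times Lebesgue measure on $[0,L]$. As
$L\to\infty$,
\begin{equation*}
\kappa_\nu(u)=\frac1{2\pi}\int_{-L}^{L}\Big(1-\frac{|z|}{L}\Big)
\sech\frac{u+z}{2}\,dz\to1.
\end{equation*}
Next write $c=\cos(\pi r/2)$ with $0<r\leq1$. We use the Fourier transform
\cite{GR}
\begin{equation*}
\int_{\mathbb R}\frac{e^{i\omega u}\,du}{\cosh(u/2)+c}
=\frac{2\pi}{\cosh\pi\omega}\,
\frac{\sinh\pi r\omega}{\sqrt{1-c^2}\,\sinh\pi\omega},
\end{equation*}
whose case $r=1$ is the transform of $\sech(u/2)$. The product formula for
$\sinh$ gives
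\begin{equation*}
\frac{\sinh\pi r\omega}{\sinh\pi\omega}
=r\prod_{k=1}^{\infty}\Big|r+\frac{1-r}{1-i\omega/k}\Big|^2.
\end{equation*}
The $k$th expression inside the modulus is the characteristic function of a
probability measure, namely a mixture of $\delta_0$ and the exponential law of
rate $k$. Let $\nu_N$ be the convolution of the first $N$ of these measures.
The transform of $\kappa_{\nu_N}$ is $2\pi/\cosh\pi\omega$ times the $N$th
partial product, and the partial products lie in $[0,1]$. Dominated convergence
and Fourier inversion yield
\begin{equation*}
\frac{r}{\sqrt{1-c^2}}\,\kappa_{\nu_N}(u)\to\frac1{\cosh(u/2)+c}
\end{equation*}
for every $u$, as required. \hfill$\square$

The Wigner-Yanase case ($\beta=1/2$, or $c=1$) was already known to give a
coherence measure \cite{YuSkew,LS2,XSF}. Positivity conditions like the one in
Theorem 3(b) also arise in the study of completely positive maps associated
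with monotone metrics \cite{HKPR}.

\section{An application to multiphase estimation}

References \cite{Li,Xu} used the sum of QFIs to bound the precision of phase
estimation with a fixed probe. Theorem 1 allows us to include an arbitrary free
preprocessing of the probe.

Let $C_{\mathrm F}(\rho,E)>0$. Send $\rho$ through a Naimark extension of $E$,
which splits it into $n$ paths, and then apply any MBI instrument with
$n'\geq2$ output paths $P'_j$. The outcome $l$ is recorded. The resulting state
$\rho_l$ acquires phases through $\exp(-i\sum_j\theta_jP'_j)$. A global phase
is unobservable, so we take $\sum_j\theta_j=0$. The QFI matrix $\mathcal F$ of
this model is the restriction to that hyperplane of the quadratic form
\begin{equation}
v\mapsto\sum_lq_lF\Big(\rho_l,\sum_jv_jP'_j\Big),\qquad v\in\mathbb R^{n'}.
\label{form}
\end{equation}
The form is positive semidefinite and vanishes at $(1,\dots,1)$, so the
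restriction does not change its trace. By Theorem 1,
\begin{equation}
\tr\mathcal F=\sum_lq_lC_{\mathrm F}(\rho_l,P')\leq C_{\mathrm F}(\rho,E).
\label{trF}
\end{equation}
The Cauchy-Schwarz inequality gives
$\tr\mathcal F\,\tr\mathcal F^{-1}\geq(n'-1)^2$, where a singular $\mathcal F$
counts as $\tr\mathcal F^{-1}=\infty$. For locally unbiased estimators and $N$
independent runs, the quantum Cram\'er-Rao bound \cite{QFIreview} then yields
\begin{equation}
\sum_{j=1}^{n'}(\Delta\theta_j)^2\geq\frac{\tr\mathcal F^{-1}}{N}
\geq\frac{(n'-1)^2}{N\,C_{\mathrm F}(\rho,E)}. \label{CR}
\end{equation}

The second inequality is tight for every $n'\geq n$. Take
$P'_j=I\otimes|j\rangle\langle j|$ and the instrument with Kraus operators
\begin{equation*}
K_\pi=\frac1{\sqrt{n'!}}\sum_{k=1}^{n}\overline P_k\otimes|\pi(k)\rangle,
\end{equation*}
where $\pi$ runs over the permutations of $\{1,\dots,n'\}$. The form
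(\ref{form}) becomes the average over $\pi$ of
$F(J\rho J^\dagger,\sum_kv_{\pi(k)}\overline P_k)$. Its trace is
$C_{\mathrm F}(\rho,E)$. It is also permutation invariant, so $\mathcal F$ is a
multiple of the identity. Consequently
\begin{equation}
\min\tr\mathcal F^{-1}=\frac{(n'-1)^2}{C_{\mathrm F}(\rho,E)},
\end{equation}
where the minimum is over all MBI instruments with $n'$ output paths. Thus
$C_{\mathrm F}$ determines exactly the best Cram\'er-Rao bound that free
preprocessing can reach. As usual with several parameters, the first inequality
in Eq.~(\ref{CR}) need not be attainable for mixed states.

\section{Summary}

We proved that the QFI summed over the outcomes of a projective measurement is
a coherence measure, even with respect to all maximally incoherent instruments,
and we found its correct extension to POVMs. It is the member $\alpha=2$ of a
family of measures that is valid exactly for $\alpha\geq1/2$. For
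metric-adjusted skew informations we gave a sufficient condition and a
necessary condition, which together decide the Wigner-Yanase-Dyson and Heron
families. We have not determined whether the necessary condition of Theorem
3(b) is sufficient for every $f$.

\section*{Appendix: The convex roof of $C_{\mathrm F}$ can increase under a
maximally incoherent operation}

Fix a basis, and let $C_{\mathrm F}^{C}(\rho)$ be the minimum of
$\sum_xq_xC_{\mathrm F}(\psi_x)$ over the pure-state ensembles of $\rho$. It is
a coherence measure in the BCP framework \cite{Li}. On pure states,
$C_{\mathrm F}(\psi)=4(1-\sum_jp_j^2)$ with $p_j=|\langle j|\psi\rangle|^2$. In
particular $C_{\mathrm F}^{C}(|+\rangle)=2$.

Let $U=\sigma_x\otimes(\sigma_x+\sigma_z)/\sqrt2$, where $\sigma_x$ and
$\sigma_z$ are Pauli matrices. This is a Hermitian unitary with zero diagonal,
and each column has two entries of modulus $1/\sqrt2$. Take
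$\rho_\pm=(I\pm U)/4$ in Eq.~(\ref{mp}). The channel maps both basis states to
$I/4$, so it is maximally incoherent, and it maps $|+\rangle$ to $\rho_+$.

Every vector $\psi$ in an ensemble of $\rho_+$ lies in the range of the
projector $\Pi=(I+U)/2$. Hence
$p_j=|\langle j|\Pi|\psi\rangle|^2\leq\langle j|\Pi|j\rangle=1/2$. If all
$p_j<1/2$, then $\sum_jp_j^2<1/2$. If some $p_j=1/2$, then
$|\psi\rangle\propto\Pi|j\rangle$, whose probabilities are $1/2,1/4,1/4,0$, and
$\sum_jp_j^2=3/8$. In both cases $C_{\mathrm F}(\psi)>2$. Therefore
\begin{equation*}
C_{\mathrm F}^{C}(\rho_+)>2=C_{\mathrm F}^{C}(|+\rangle),
\end{equation*}
while Eq.~(\ref{CFQ}) gives $C_{\mathrm F}(\rho_+)=2$, in agreement with
Theorem 1.

\end{document}
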